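\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exam}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Open}[Thm]{Open Question}
\numberwithin{equation}{section}

\newlist{enuma}{enumerate}{2}
\setlist[enuma]{label={\normalfont(\alph*)}}
\newlist{enumr}{enumerate}{2}
\setlist[enumr]{label={\normalfont(\roman*)}}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dom}{dom}
\newcommand*{\frakS}{\mathfrak{S}}
\newcommand*{\frakA}{\mathfrak{A}}
\newcommand*{\bbT}{\mathbb{T}}
\newcommand*{\Treg}{\mathbb{T}^{\times\mathrm{reg}}}
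\newcommand*{\MSO}{\mathrm{MSO}}

\begin{document}
\title{Factorisation Forests for Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Factorisation Forest Theorem for infinite trees: every tree labelled by a finite
$\omega$-semigroup can be assembled from single vertices by a bounded number of nested
substitutions and iterations of an idempotent. As an application we obtain Ramseyan expressions
for the runs of every tree automaton. We also refute Blumensath's conjecture on evaluations with
consistent merging.
\end{abstract}

\maketitle

\section{Introduction}

Simon's Factorisation Forest Theorem~\cite{Simon90} says that every word over a finite semigroup
can be built from its letters in a bounded number of rounds. Each round concatenates either two
words, or any number of words that have one and the same idempotent value. Together with the
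Theorem of Ramsey, which deals with infinite products, this result underlies much of the algebraic
theory of word languages. For infinite trees nothing comparable has been available. In his study
of the expansion problem, Blumensath~\cite{Blumensath26} identifies this gap as a main obstacle
for the field and asks for a version of Simon's theorem for trees. He also conjectures a concrete
form of decomposition, called an \emph{evaluation with consistent merging.}

Two difficulties stand in the way. The first is the shape of the factors. If we only ever cut
along one path, the complete binary tree of height~$n$ takes at least $n$~rounds. So factors must
have many holes and, to keep the number of their values finite, several holes must share a
variable. This causes the second difficulty. Holes can share a variable only if the factors
plugged into them have the same value. But each new variable makes the values finer, and finer
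values call for more variables.

In this article we overcome both difficulties. We consider trees, finite or infinite, whose edges
are labelled by a finite $\omega$-semigroup. A~factor may have infinitely many holes, labelled by
finitely many variables. Its value, which we call its \emph{profile,} is the set of the values of
its branches, where a branch ending in a hole is tagged by the variable of that hole. As for
words, there are two ways to cut a factor. A~\emph{binary cut} separates a top piece from a family
of lower pieces with a common profile. An \emph{idempotent cut} produces arbitrarily many layers
of pieces. All inner pieces have a single idempotent profile~$e$, and all terminal pieces have a
single profile that is fixed by~$e$. In both cases the profile of the factor is determined by a
bounded amount of data. Our main result is that a bounded number of rounds of such cuts reduces
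every tree to single vertices.

Let us be precise about the scope of this result. Profiles are the elements of the typical
\emph{deterministic} tree algebra of~\cite{Blumensath20,Blumensath26}. To treat an arbitrary
regular language, or an arbitrary $\MSO$-definable algebra, we factorise a run of an automaton on
the given tree. The inner pieces of an idempotent cut can then be exchanged and repeated without
changing the product of the tree. We do not show that they can be chosen to be \emph{equal} as
elements of an arbitrary $\MSO$-definable algebra. This stronger statement remains open.

The closest earlier result is due to Colcombet~\cite{Colcombet07}, whose Ramseyan splits are the
starting point of our proof. A~split compares segments of one branch. It does not make factors
with several holes interchangeable. Boja\'nczyk and Doumane~\cite{BojanczykDo20} prove a
first-order version of this result for finite terms and aperiodic monoids. Almagor, Cadilhac, and
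Shoham~\cite{AlmagorCaSh26} decompose finite forests using contexts with one hole. They obtain a
bounded depth for morphisms that are \emph{$\mathcal R$-aligned,} and they show that their notion
of decomposition admits no bound in general. Sets of branch values have been combined with splits
in~\cite{Blumensath13} to replace a tree by a regular one, and the idea of merging holes goes back
to Puppis~\cite{Puppis10}. In all of these works the depth is unbounded, or the class of inputs is
restricted, or the factors of one level need not have the same value. The new ingredient in our
proof is a way to equalise the factors. We plant additional cut points in parts of the tree that
have already been decomposed, choosing them so that they \emph{imitate} the cut points we really
need.

The article is organised as follows. Section~\ref{Sect:profiles} introduces profiles and cuts and
states the main theorem. In Section~\ref{Sect:known} we recall the two partition theorems we rely
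on. The proof takes up Sections \ref{Sect:narrow}~and~\ref{Sect:imitation}. The first of them
deals with cuts that have few branches, the second with the general case.
Section~\ref{Sect:regular} contains the application to regular languages, and
Section~\ref{Sect:limits} shows that two features of our definition cannot be removed.

In summary, our contributions are the following.
\begin{itemize}
\item Every tree over a finite $\omega$-semigroup has a factorisation tree of bounded height
  (Theorem~\ref{Thm: main}).
\item Every regular language of infinite trees is a projection of a language denoted by an
  expression in which only idempotents are iterated (Theorem~\ref{Thm: regular}).
\item The conjecture of~\cite{Blumensath26} on evaluations with consistent merging is false
  (Theorem~\ref{Thm: conjecture}). It fails because it only permits factors with finitely many
  holes.
\end{itemize}

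\section{Factors and profiles}
\label{Sect:profiles}

Throughout, $\frakS = \langle S,S_\omega\rangle$ is a finite $\omega$-semigroup
(see~\cite{PerrinPin04}). Thus $S$~is a semigroup acting on the set~$S_\omega$, and there is an
associative infinite product $S^\omega \to S_\omega$. Trees are rooted, finitely branching, and
possibly infinite. We write $u \preceq v$, and call $v$ a \emph{descendant} of~$u$, if $u$~lies on
the path from the root to~$v$. In particular, every vertex is a descendant of itself.

An \emph{$\frakS$-labelled tree} is a tree~$t$ whose edges are labelled by elements of~$S$ and
whose leaves are labelled by elements of~$S_\omega$. For $u \prec v$, we denote by $\lambda(u,v)$
the product of the labels between $u$~and~$v$. A~path that starts at some vertex and cannot be
prolonged downwards is called \emph{maximal.} Its \emph{value} is the product of its edge labels,
followed by the label of its final leaf if it has one.

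We fix an infinite supply of variables. For a finite set~$\xi$ of variables we set
\[
  M_\xi := (S \times \xi) + S_\omega\,.
\]
We write $sx$ for the pair $\langle s,x\rangle$, and we let $S$ act on~$M_\xi$ by
$s \cdot (s'x) := (ss')x$ and by the given action on~$S_\omega$.

\begin{Def}
Let $t$~be an $\frakS$-labelled tree.
\begin{enuma}
\item A \emph{region} is a set $F$ of vertices that has a least element, its \emph{root,} and that
  contains every vertex lying between two of its elements. A~\emph{hole} of~$F$ is a vertex
  outside of~$F$ whose parent belongs to~$F$.
\item A \emph{factor} is a region together with a labelling of its holes by finitely many
  variables. Different holes may have the same variable. For $v \in F$, we denote by $F|_v$ the
  factor, or region, formed by the descendants of~$v$ in~$F$.
\item A \emph{branch} of a factor~$F$ is a path starting at its root that either runs through~$F$
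  to a hole, or is maximal and contained in~$F$. A~branch from the root~$r$ to a hole~$v$ with
  variable~$x$ has the \emph{value} $\lambda(r,v)x$.
\item The \emph{profile} $\pr(F)$ is the set of values of all branches of~$F$.
\end{enuma}
\end{Def}

Profiles over~$\xi$ are subsets of~$M_\xi$. Hence, the number of profiles over $k$~given variables
is at most
\[
  \nu(k) := 2^{k|S| + |S_\omega|}.
\]

\begin{Def}
Let $p$,~$q$, and~$e$ be profiles and $x$~a variable.
\begin{enuma}
\item The profile $p[x := q]$ is obtained from~$p$ by replacing every element of the form~$sx$ by
  the elements of $s \cdot q$.
\item The profile $e^\omega$ (with respect to~$x$) consists of all infinite products
  $s_1s_2\cdots$ with $s_ix \in e$, and of all finite products $s_1\cdots s_n \cdot m$ where
  $n \geq 0$, $s_ix \in e$, and $m \in e$ is not of the form~$sx$.
\end{enuma}
\end{Def}

Note that $e[x := e^\omega] = e^\omega$.

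\begin{Def}\label{Def: cuts}
Let $F$~be a region.
\begin{enuma}
\item A \emph{cut} of~$F$ is a set $Y \subseteq F$ containing the root. It is
  \emph{well-founded} if it contains no infinite chain. The \emph{block} of $y \in Y$ is the
  region consisting of all $v \in F$ such that $y$~is the greatest element of~$Y$ with
  $y \preceq v$.
\item Suppose that $F$~is a factor and that $x$~is a variable not used by~$F$. We turn the blocks
  into factors, the \emph{pieces} of the cut, by labelling the holes that belong to~$Y$ with~$x$.
  All other holes keep their variable.
\item The cut is \emph{binary} if the elements of~$Y$ other than the root form a non-empty
  antichain and their pieces all have the same profile.
\item The cut is \emph{idempotent} if there are profiles $e$~and~$b$, with $x$ not occurring
  in~$b$, such that
  \begin{itemize}
  \item $e[x := e] = e$ and $e[x := b] = b$,
  \item every piece has the profile $e$~or~$b$, and
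  \item $Y$~is well-founded or $b = e^\omega$.
  \end{itemize}
\item A factor consisting of a single vertex has \emph{height}~$0$. A~factor has height at most
  $n+1$ if it has height at most~$n$, or if it has a binary or idempotent cut all of whose pieces
  have height at most~$n$. We write $\hgt(F)$ for the least such number, and we call the
  corresponding system of nested cuts a \emph{factorisation tree} of~$F$.
\end{enuma}
\end{Def}

Clearly, the height does not change if we rename the variables injectively. Our main result is the
following.

\begin{Thm}\label{Thm: main}
For every finite $\omega$-semigroup\/~$\frakS$ and every $k < \omega$, one can compute a number~$N$
such that every factor with at most $k$~variables, of every\/ $\frakS$-labelled tree, has a
factorisation tree of height at most~$N$.
\end{Thm}

The case $k = 0$ covers whole trees. As for words, a factorisation tree computes the value of what
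it factorises.

\begin{Lem}\label{Lem: soundness}
Let $Y$ be a cut of a factor~$F$.
\begin{enuma}
\item If $Y$~is binary, the top piece has the profile~$p$, and the lower pieces have the
  profile~$b$, then $\pr(F) = p[x := b]$.
\item If $Y$~is idempotent with profiles $e$~and~$b$, then $\pr(F) = b$.
\end{enuma}
\end{Lem}
\begin{proof}
The branches of~$F$ are obtained by concatenating finitely or infinitely many branches of pieces.
This proves~(a). If $Y$~is well-founded, it also gives $\pr(F|_y) = b$, for all $y \in Y$, by
induction and the equation $e[x := b] = b$.

Suppose that $b = e^\omega$. The value of a branch of~$F$ has the form $s_1s_2\cdots$ or
$s_1\cdots s_n \cdot m$, where $s_ix \in e$, and $m$~is an element of~$b$ or an element of~$e$
without~$x$. Hence, it belongs to~$e^\omega$. Conversely, take an element of~$e^\omega$ and a
product representing it. We descend through the cut, choosing in the $i$-th piece a branch with
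value~$s_ix$. Either we can realise the whole product in this way, or we reach a piece with profile
$b = e^\omega$. Such a piece has a branch whose value is the rest of the product.
\end{proof}

\begin{Exam}
\begin{enuma}
\item If $t$~is a finite path, a binary cut splits a word in two, and an idempotent cut splits it
  into parts all but the last of which have the same idempotent value. So we are back at Simon's
  notion of a factorisation tree.
\item Let $S = \{s\}$ and $S_\omega = \{c\}$. Then the set of all vertices is an idempotent cut of
  every tree, with $e = \{sx\}$ and $b = \{c\}$. In particular, all complete binary trees have
  height at most~$1$.
\item Let $\frakA$~be a finitary $\bbT$-algebra in the sense of~\cite{Blumensath26}, not
  necessarily a definable one, and let $t \in \bbT_\emptyset A$. The \emph{canonical edge
  labelling} of \cite[Section~3]{Blumensath26} assigns to a pair $u \prec v$ the product of the
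  context between $u$~and~$v$. For this labelling, the inner pieces of an idempotent cut all
  exhibit the same set of context products.
\end{enuma}
\end{Exam}

\section{Partition theorems for words and trees}
\label{Sect:known}

Besides the Theorem of Ramsey we will use two known results. The first one is Simon's theorem,
with the bound from~\cite{Kufleitner07}.

\begin{Thm}[Simon]\label{Thm: Simon}
Let $T$~be a finite semigroup. For every word in~$T^+$ there is an ordered tree of height at most
$3|T|$ whose leaves spell the word and in which every inner vertex either has two children, or has
children whose words all have the same idempotent product.
\end{Thm}

For a function $\sigma : \dom(t) \to \{0,\dots,n-1\}$, we write $u \sqsubset_\sigma v$ if
$u \prec v$, $\sigma(u) = \sigma(v)$, and $\sigma(w) \leq \sigma(u)$, for all
$u \preceq w \preceq v$. The reflexive closure of this relation is~$\sqsubseteq_\sigma$. The second
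result is from~\cite{Colcombet07}. We quote it in the form given
in~\cite[Section~3]{Blumensath26}.

\begin{Thm}[Colcombet]\label{Thm: Colcombet}
One can compute from~$S$ a number~$n$ such that every\/ $\frakS$-labelled tree~$t$ has a function
$\sigma : \dom(t) \to \{0,\dots,n-1\}$ satisfying
\[
  \lambda(u,v) \cdot \lambda(u',v') = \lambda(u,v)\,,
\]
for all $u \sqsubset_\sigma v$ and $u' \sqsubset_\sigma v'$ with $v \sqsubseteq_\sigma v'$ or
$v' \sqsubseteq_\sigma v$.
\end{Thm}

\section{Narrow cuts}
\label{Sect:narrow}

Every cut introduces a new variable, and we cannot know in advance how later rounds will label the
holes of a region. Our induction therefore treats all labellings at once.

\begin{Def}
Let $h : \omega \to \omega$ be non-decreasing. A~region is \emph{$h$-bounded} if every labelling of
its holes by at most $k$~variables turns it into a factor of height at most~$h(k)$.
\end{Def}

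In the statements below, the function~$h'$ is computable from $\frakS$,~$h$, and the other
parameters mentioned. It never depends on the tree.

\begin{Lem}\label{Lem: antichain}
Let $F$~be a factor with at most $k$~variables and $V \subseteq F$ an antichain not containing the
root. If the region $F_0 := F \setminus \bigcup_{v \in V} F|_v$ is $h$-bounded and
$\hgt(F|_v) \leq a$, for all $v \in V$, then
\[
  \hgt(F) \leq \max {\{a,\ h(k + \nu(k))\}} + \nu(k)\,.
\]
In particular, if $F_0$ and all regions $F|_v$ are $h$-bounded, then the region~$F$ is
$h'$-bounded.
\end{Lem}
\begin{proof}
Let $b_1,\dots,b_m$ be the profiles of the factors~$F|_v$, and let $x_1,\dots,x_m$ be new
variables. We obtain a factor~$G_i$ from~$F$ by removing, for every $j \leq i$, all factors~$F|_v$
with profile~$b_j$ and labelling the resulting holes by~$x_j$. Then $G_0 = F$, the region of~$G_m$
is~$F_0$, and $G_{i-1}$ has a binary cut whose pieces are $G_i$ and some of the~$F|_v$.
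Since $m \leq \nu(k)$, the claim follows.
\end{proof}

\begin{Lem}\label{Lem: chain}
If a region~$F$ has a cut that is a chain and whose blocks are $h$-bounded, then $F$~is
$h'$-bounded.
\end{Lem}
\begin{proof}
Label the holes of~$F$ by variables from a set~$\xi$ of size~$k$, and fix $z \notin \xi$. Let
$y_0 \prec y_1 \prec \cdots$ be the cut. For $i < j$, let $F_{ij}$ be the factor obtained from
$F|_{y_i}$ by replacing $F|_{y_j}$ by a hole with variable~$z$. The profiles over $\xi + \{z\}$ form
a finite semigroup under the product $p \cdot q := p[z := q]$, and
$\pr(F_{ij}) \cdot \pr(F_{jl}) = \pr(F_{il})$.

We apply Theorem~\ref{Thm: Simon} to the word $\pr(F_{i,i+1})\cdots\pr(F_{j-1,j})$. A~vertex with
two children yields a binary cut. A~vertex whose children have the idempotent product~$f$ yields a
finite idempotent cut, where $b := f$ and $e$~is the profile~$f$ with $z$ renamed to the new
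variable. Hence,
\[
  \hgt(F_{ij}) \leq h(k+1) + 3\nu(k+1)\,.
\]
If the cut has a last element~$y_n$, then $F$~is a single block or it has a binary cut into
$F_{0n}$ and the block of~$y_n$. Otherwise, the Theorem of Ramsey provides indices
$0 < i_0 < i_1 < \cdots$ such that all factors $F_{i_mi_n}$ have the same profile~$e$, which is then
idempotent. Thus, $\{y_{i_0},y_{i_1},\dots\}$ is an idempotent cut of $F|_{y_{i_0}}$ with
$b := e^\omega$, and one more binary cut attaches~$F_{0i_0}$. Consequently, we can take
$h'(k) := h(k+1) + 3\nu(k+1) + 2$.
\end{proof}

\begin{Lem}\label{Lem: narrow}
If a region~$F$ has a cut~$Y$ whose blocks are $h$-bounded and whose antichains have at most
$w$~elements, then $F$~is $h'$-bounded, where $h'$~also depends on~$w$.
\end{Lem}
\begin{proof}
We use induction on~$w$. If $Y$~is a chain, we can apply Lemma~\ref{Lem: chain}. Otherwise, let
$y$~be the least element of~$Y$ with at least two immediate successors in~$Y$, and let $V$~be the
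set of these successors. For $v \in V$, the antichains of $Y \cap F|_v$ have at most $w-1$
elements, so the inductive hypothesis applies to~$F|_v$. The remaining elements of~$Y$ form a
chain, so Lemma~\ref{Lem: chain} applies to the rest of~$F$. The claim follows by
Lemma~\ref{Lem: antichain}.
\end{proof}

\section{Imitation}
\label{Sect:imitation}

We come to the main step of the proof. It handles one level of a split.

\begin{Prop}\label{Prop: one level}
Let $Y$~be a cut of a region~$F$ whose blocks are $h$-bounded. For $y \in Y$ other than the root,
set $s_y := \lambda(y^-,y)$, where $y^-$~is the immediate predecessor of~$y$ in~$Y$. If
\begin{equation}\label{Eq: left zero}
  s_y \cdot s_{y'} = s_y\,, \quad\text{for all comparable } y \text{ and } y',
\end{equation}
then $F$~is $h'$-bounded.
\end{Prop}

Let us first explain the idea. By~\eqref{Eq: left zero}, the value of a path between elements
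of~$Y$ is determined by its first step. So the profile of a piece only depends on data at its root,
provided that the piece is \emph{saturated:} after each first step it contains everything that can
occur there, including a hole for every variable. Saturating a piece takes only a bounded number of
paths per first step, so Lemma~\ref{Lem: narrow} applies to it. The problem is that the tree may
run out. Close to its fringe there are no suitable vertices left at which to place the holes, and
declaring those vertices to be special only moves the fringe. We solve this problem by placing the
missing holes inside subtrees whose height is already known to be bounded.

For the rest of the proof we fix $F$~and~$Y$, and a labelling of the holes of~$F$ by variables from
a set~$\xi$ of size~$k$. The elements of~$Y$ are called \emph{nodes,} and the words \emph{child} and
\emph{descendant} refer to the tree formed by the nodes. A~\emph{constant} is a number computable
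from $\frakS$,~$h$, and~$k$.

\subsection{Contents and types}

If $s_1,s_2,\dots$ satisfy $s_is_j = s_i$, for all $i$~and~$j$, then $s_1\cdots s_n = s_1$ and
\begin{equation}\label{Eq: infinite product}
  s_1s_2s_3\cdots = (s_1s_1)(s_2s_1)(s_3s_1)\cdots = s_1(s_1s_2)(s_1s_3)\cdots = s_1^\omega\,.
\end{equation}
Let $y'$~be a child of~$y$. It follows that $\lambda(y,v) = s_{y'}$, for every descendant~$v$
of~$y'$, and that every path from~$y$ through~$y'$ that meets infinitely many nodes has the
value~$s_{y'}^\omega$.

Let $\loc(y)$ be the set of values of those branches of~$F|_y$ that contain no node besides~$y$.
The \emph{content} $C(y)$ is the union of the sets $\loc(v)$, for all descendants~$v$ of~$y$,
together with an additional symbol~$\infty$ if there is an infinite chain of descendants of~$y$.
Setting $s \cdot \infty := s^\omega$, we obtain
\begin{equation}\label{Eq: profile}
  \pr(F|_y) = \loc(y) \cup \bigcup_{y' \text{ child of } y} s_{y'} \cdot C(y')\,.
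\end{equation}

\begin{Def}
\begin{enuma}
\item A \emph{role} is a pair $q = \langle P,E\rangle$ with $P \subseteq M_\xi$ and
  $E \subseteq S$. Let $\ell$~be the number of roles.
\item By induction on $j \geq 1$, we define when a node~$v$ \emph{imitates} a sequence
  $q_1,\dots,q_j$ of roles. Suppose that $q_j = \langle P,E\rangle$. We require that
  $\pr(F|_v) = P$. If $j > 1$, we also require that, for every $s \in E$, there are a child~$v'$
  of~$v$ with $s_{v'} = s$ and pairwise incomparable descendants $w,v_1,\dots,v_{j-1}$ of~$v'$ such
  that
  \[
    C(w) = C(v') \quad\text{and}\quad v_i \text{ imitates } q_1,\dots,q_i\,,
    \quad\text{for all } i < j\,.
  \]
\item The \emph{type} of a node~$y$ consists of its content $C(y)$, the set of all elements~$s_{y'}$
  for children~$y'$ of~$y$, and the set of all sequences of length at most~$\ell$ that
  $y$~imitates.
\end{enuma}
\end{Def}

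The type of~$y$ determines $\pr(F|_y)$, and the number of types is bounded by a constant. Therefore,
it is sufficient to find numbers~$H_m$, computable from $m$ and the constants, such that
\begin{equation}\label{Eq: induction}
  \hgt(F|_r) \leq H_m \quad\text{whenever the descendants of } r \text{ have at most } m
  \text{ types.}
\end{equation}
We do so by induction on~$m$, the case $m = 0$ being vacuous. Fix a node~$r$ whose descendants have
exactly $m$~types. From now on we only consider descendants of~$r$. We call a node \emph{full} if
all $m$~types occur among its descendants. We will use the following three facts.
\begin{itemize}
\item If a node has a full descendant, it is full.
\item If $u$~is not full, then $\hgt(F|_u) \leq H_{m-1}$.
\item All full nodes have the content $C := C(r)$. (Contents decrease towards the descendants, and
  every full node has a descendant of the same type as~$r$.)
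\end{itemize}

\subsection{Saturated pieces}

A~\emph{kernel} is a set~$K$ of full nodes that has a least element and contains every node lying
between two of its elements. The \emph{$K$-role} of $y \in K$ is
\[
  \bigl\langle \pr(F|_y),\ \{\, s_{y'} \mid y' \in K \text{ a child of } y \,\}\bigr\rangle\,.
\]

\begin{Lem}\label{Lem: saturation}
There is a constant~$c$ with the following property. Let $K$~be a kernel with least
element~$\rho$, and let $q_1,\dots,q_n$ list, without repetitions, the $K$-roles of its elements.
Suppose that
\begin{enumr}
\item $\hgt(F|_u) \leq a$, for every descendant~$u$ of~$\rho$ outside of~$K$, and
\item every $y \in K$ has pairwise incomparable descendants $w,v_1,\dots,v_n$ such that $w$~is full
  and each~$v_i$ either belongs to~$K$ and has the $K$-role~$q_i$, or lies outside of~$K$ and
  imitates $q_1,\dots,q_i$.
\end{enumr}
Then $\hgt(F|_\rho) \leq a + c$.
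\end{Lem}
\begin{proof}
Suppose that $q_j = \langle P_j,E_j\rangle$ and fix new variables $x_1,\dots,x_n$. Note that
$n \leq \ell$. We proceed in five steps.

\smallskip
\textsc{(i)} \emph{Marking.}
Working downwards from~$\rho$, we mark certain nodes and give each marked node an \emph{index}
between $1$~and~$n$. A~marked node in~$K$ is called \emph{real.} Its index will be the number~$j$
such that $q_j$~is its $K$-role, and we set $d(y) := n$ for such a node~$y$. A~marked node~$y$
outside of~$K$ is called \emph{fake.} If its index is~$j$, it will imitate $q_1,\dots,q_j$, and we
set $d(y) := j-1$.

We start by marking~$\rho$. Suppose that $y$~has been marked with index~$j$. We \emph{select} some
of its children.
\begin{itemize}
\item If $y$~is real, we select all children in~$K$. For each of them, we fix descendants
  $w,v_1,\dots,v_n$ as in assumption~(ii).
\item If $y$~is fake and $j > 1$, we select, for every $s \in E_j$, one child together with
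  descendants $w,v_1,\dots,v_{j-1}$ as in the definition of imitation.
\item If $y$~is fake and $j = 1$, we select no child.
\end{itemize}
In all cases, a selected child~$y'$ satisfies $s_{y'} \in E_j$ and $C(w) = C(y')$. Furthermore, if
$d(y) \geq 1$, every element of~$E_j$ is of the form $s_{y'}$, for some selected child~$y'$.

For a selected child~$y'$ and every $m \in C(y')$, we fix a path of nodes that starts at~$y'$, passes
through~$w$, and either ends in a node~$v$ with $m \in \loc(v)$, or is infinite if $m = \infty$.
Let $Z(y')$ consist of the nodes on these paths and of all nodes~$u$ with
$y' \preceq u \prec v_i$, for some $i \leq d(y)$. Since $w,v_1,\dots,v_{d(y)}$ are pairwise
incomparable, $Z(y')$ contains~$y'$ and the predecessor of each~$v_i$, but none of the~$v_i$. Its
antichains have at most $\ell + |M_\xi| + 1$ elements. Let $Z_y$~be the union of $\{y\}$ and all
sets~$Z(y')$.

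Now consider a node $u \notin Z_y$ that is a child of a node in~$Z_y$.
\begin{itemize}
\item If $u$~is one of the chosen nodes~$v_i$, we mark it with index~$i$.
\item If $u$~is any other node of~$K$, we mark it with the index of its $K$-role.
\item Otherwise, we say that $u$~is \emph{absorbed} by~$y$.
\end{itemize}
This completes the description of the marking. We record three of its properties. Absorbed nodes
lie outside of~$K$, and every child of~$y$ that is not selected is absorbed. Every marked proper
descendant of~$y$ is a descendant of a selected child. Finally, all marked proper descendants of a
fake node are fake and have a smaller index.

The \emph{cell} of~$y$ is the union of the blocks of the nodes in~$Z_y$ and the regions~$F|_u$ for
the nodes~$u$ absorbed by~$y$. For a marked node~$y$ and $0 \leq j \leq n$, let $G_j(y)$ be the
factor obtained from~$F|_y$ by removing~$F|_u$, for all marked nodes $u \succ y$ of index at
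most~$j$. A~new hole of index~$i$ is labelled by~$x_i$. Thus $G_0(y) = F|_y$, and the region of
$G_n(y)$ is the cell of~$y$.

\smallskip
\textsc{(ii)} \emph{The height of a cell.}
By Lemma~\ref{Lem: narrow}, the union of the blocks of $Z(y')$ is bounded by a function that only
depends on $\frakS$,~$h$, and~$k$. By Lemma~\ref{Lem: antichain}, the same holds for the union of
the blocks of~$Z_y$. The factor $G_n(y)$ has at most $k + \ell$ variables, and it results from this
union by attaching factors~$F|_u$ of height at most~$a$. Using Lemma~\ref{Lem: antichain} once
more, we obtain a constant~$c_0$ with
\[
  \hgt(G_n(y)) \leq a + c_0\,, \quad\text{for all marked nodes } y\,.
\]

\smallskip
\textsc{(iii)} \emph{Profiles.}
We claim that, for every marked node~$y$ of index~$i$,
\begin{equation}\label{Eq: G}
  \pr(G_j(y)) = P_i \cup \bigl(E_i \times \{\, x_l \mid 1 \leq l \leq \min {\{j,d(y)\}} \,\}\bigr)\,.
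\end{equation}
A~branch of $G_j(y)$ that does not end in a new hole is a branch of~$F|_y$. So its value belongs
to~$P_i$. A~new hole~$u$ is a descendant of a selected child~$y'$. Hence,
$\lambda(y,u) = s_{y'} \in E_i$, and the index of~$u$ is at most $\min {\{j,d(y)\}}$. This proves one
inclusion.

For the other one, note that $G_j(y)$ contains the cell of~$y$. We go through the description
of~$P_i$ given by~\eqref{Eq: profile}. The values in $\loc(y)$ are realised in the block of~$y$. If
a child~$y'$ is not selected, the cell contains all of~$F|_{y'}$. If it is selected, the paths in
$Z(y')$ realise all values in $s_{y'} \cdot C(y')$. Finally, let $s \in E_i$ and
$1 \leq l \leq \min {\{j,d(y)\}}$. There is a selected child~$y'$ with $s_{y'} = s$, and the
node~$v_l$ chosen for it is a hole of $G_j(y)$ that is reached with the value~$sx_l$.

\smallskip
\textsc{(iv)} \emph{Idempotents.}
We claim that, for all $s,s' \in E_j$,
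\[
  ss' = s\,, \qquad s \cdot P_j \subseteq P_j\,, \qquad\text{and}\qquad
  \infty \in C \ \text{ implies }\ s^\omega \in P_j\,.
\]
Take a node $y \in K$ with $K$-role~$q_j$ and a child $y' \in K$ with $s_{y'} = s$. Being full,
$y'$~has a descendant~$v$ of the same type as~$y$. Then $v$~has a child~$v'$ with $s_{v'} = s'$, and
$ss' = s$ follows from~\eqref{Eq: left zero}. Since $\lambda(y,v) = s$ and
$\pr(F|_v) = P_j = \pr(F|_y)$, we have $s \cdot P_j \subseteq P_j$. The last statement follows from
$C(y') = C$ and~\eqref{Eq: profile}. Now set
\[
  b_j := P_j \cup \bigl(E_j \times \{x_1,\dots,x_{j-1}\}\bigr)
  \qquad\text{and}\qquad
  e_j := b_j \cup \bigl(E_j \times \{x_j\}\bigr)\,.
\]
Since $E_j \cdot E_j = E_j$ and $E_j \cdot b_j \subseteq b_j$, we have
\[
  e_j[x_j := e_j] = e_j \qquad\text{and}\qquad e_j[x_j := b_j] = b_j\,.
\]
By~\eqref{Eq: infinite product}, we further have
$e_j^\omega = b_j \cup \{\, s^\omega \mid s \in E_j \,\}$. Hence, $\infty \in C$ implies
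$e_j^\omega = b_j$.

\smallskip
\textsc{(v)} \emph{Cuts.}
It remains to eliminate the variables $x_n,\dots,x_1$ one at a time, as in Beki\'c's
method~\cite{Bekic84} for solving systems of equations. Let $g_j$~be the supremum of the heights of
all factors~$G_j(y)$. We claim that $g_{j-1} \leq g_j + 2$.

First, let $y$~be a marked node of index~$j$. The marked nodes of index~$j$ in $G_{j-1}(y)$ form a
cut. Using the variable~$x_j$, its pieces are the factors $G_j(y')$ for these nodes~$y'$.
By~\eqref{Eq: G}, such a piece has the profile~$e_j$ if $y'$~is real, and the profile~$b_j$ if
$y'$~is fake. If the cut is not well-founded, then $\infty \in C$ and therefore
$b_j = e_j^\omega$. So the cut is idempotent and $\hgt(G_{j-1}(y)) \leq g_j + 1$. Note that
$\pr(G_{j-1}(y)) = b_j$, regardless of whether $y$~is real or fake.

Next, let $y$~be an arbitrary marked node. If $G_j(y)$ has no hole labelled by~$x_j$, it is equal to
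$G_{j-1}(y)$. Otherwise, these holes and the root form a cut of $G_{j-1}(y)$. Its top piece is
$G_j(y)$. Its other pieces are of the form $G_{j-1}(u)$, for nodes~$u$ of index~$j$, so they all have
the profile~$b_j$. Hence, the cut is binary and $\hgt(G_{j-1}(y)) \leq g_j + 2$.

Altogether, we obtain $\hgt(F|_\rho) \leq g_0 \leq g_n + 2n \leq a + c_0 + 2\ell$.
\end{proof}

\subsection{Finding the imitators}

We apply Lemma~\ref{Lem: saturation} twice. The first application needs no fake nodes. It provides
the subtrees in which the second one finds them.

\begin{proof}[Proof of Proposition~\ref{Prop: one level}]
We have to complete the inductive step for~\eqref{Eq: induction}. The set~$U$ of all full nodes is a
kernel. For $y \in U$, let $Q(y)$ be the set of $U$-roles of the full descendants of~$y$. We call a
full node~$y$
\begin{itemize}
\item \emph{narrow} if it does not have $\ell+1$ pairwise incomparable full descendants, and
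\item \emph{uniform} if every full descendant~$y'$ of~$y$ has two incomparable full descendants and
  satisfies $Q(y') = Q(y)$.
\end{itemize}
Both properties are inherited by full descendants.

If $y$~is narrow, Lemma~\ref{Lem: narrow} applies to the union of the blocks of its full descendants.
The rest of~$F|_y$ consists of factors~$F|_u$ where $u$~is not full. By Lemma~\ref{Lem: antichain},
there is a constant $c_1 \geq c$ with $\hgt(F|_y) \leq H_{m-1} + c_1$.

If $y$~is uniform, we apply Lemma~\ref{Lem: saturation} to the kernel formed by its full
descendants. The roles for this kernel are the $U$-roles. Assumption~(i) holds with $a = H_{m-1}$.
Assumption~(ii) holds since every node of the kernel has arbitrarily many pairwise incomparable
descendants in the kernel, and each of them has full descendants with all roles in~$Q(y)$. Hence,
$\hgt(F|_y) \leq H_{m-1} + c_1$ also in this case.

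Every full node~$y$ has a full descendant that is narrow or uniform. Indeed, if some full descendant
of~$y$ does not have two incomparable full descendants, it is narrow. Otherwise, a full
descendant~$y'$ with minimal $Q(y')$ is uniform.

Let $K$~be the set of all full nodes that are neither narrow nor uniform. If $r \notin K$, we are
done. Otherwise, $K$~is a kernel with least element~$r$, and it satisfies assumption~(i) of
Lemma~\ref{Lem: saturation} with $a = H_{m-1} + c_1$. Let $q_1,\dots,q_n$ be the $K$-roles of its
elements, where $q_j = \langle P_j,E_j\rangle$. We prove by induction on~$j$ that
\begin{equation}\label{Eq: imitators}
  \text{every full node has a descendant that imitates } q_1,\dots,q_j\,.
\end{equation}
As $j \leq \ell$, imitating this sequence is a property of the type. It is therefore sufficient to
find one node that does so. We take a node $y \in K$ with $K$-role~$q_j$. Then $\pr(F|_y) = P_j$.
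Suppose that $j > 1$ and $s \in E_j$, and choose a child $y' \in K$ with $s_{y'} = s$. Since
$y'$~is not narrow, it has pairwise incomparable full descendants $w,u_1,\dots,u_{j-1}$. Then
$C(w) = C = C(y')$ and, by inductive hypothesis, each~$u_i$ has a descendant~$v_i$ that imitates
$q_1,\dots,q_i$. The nodes $w,v_1,\dots,v_{j-1}$ are again pairwise incomparable. Thus, $y$~imitates
$q_1,\dots,q_j$.

To check assumption~(ii), let $y \in K$. As $y$~is not narrow, it has pairwise incomparable full
descendants $w,u_1,\dots,u_n$. Passing to descendants, we may assume that each~$u_i$ is narrow or
uniform. Then no descendant of~$u_i$ belongs to~$K$. By~\eqref{Eq: imitators}, one of them imitates
$q_1,\dots,q_i$, and we take it for~$v_i$. Consequently, Lemma~\ref{Lem: saturation} applies and
\eqref{Eq: induction} holds with $H_m := H_{m-1} + c_1 + c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
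Let $n$~and~$\sigma$ be as in Theorem~\ref{Thm: Colcombet}. Let $\mathcal R_i$~be the class of all
regions in which every vertex~$v$ other than the root satisfies $\sigma(v) < i$. By induction on
$i \leq n$, we compute a function~$h_i$, independent of the tree, such that all regions
in~$\mathcal R_i$ are $h_i$-bounded. Then $N := h_n(k)$ is the desired bound.

The regions in~$\mathcal R_0$ are single vertices. Let $F \in \mathcal R_{i+1}$, and let $V$~be the
set of minimal vertices $v \in F$, other than the root, with $\sigma(v) = i$. For $v \in V$, the
vertices~$y$ of~$F|_v$ with $\sigma(y) = i$ form a cut whose blocks belong to~$\mathcal R_i$. Any two
comparable elements $y \prec y'$ of this cut satisfy $y \sqsubset_\sigma y'$. Hence,
\eqref{Eq: left zero} holds and Proposition~\ref{Prop: one level} applies to~$F|_v$. The region
$F \setminus \bigcup_{v \in V} F|_v$ belongs to~$\mathcal R_i$. So we obtain~$h_{i+1}$ from
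Lemma~\ref{Lem: antichain}.
\end{proof}

\section{Ramseyan expressions}
\label{Sect:regular}

For words, Simon's theorem can be read as a normal form for regular expressions
(see~\cite{Colcombet21}). The same is true here. Our operations are the usual ones for infinite
trees, as for instance in~\cite{Blumensath23}. What is new is the restriction on where they are
applied.

Let $\Gamma$~be a finite ranked alphabet. Suppose that we are given an element of~$S$ for every
letter and each of its argument positions, and an element of~$S_\omega$ for every letter of
arity~$0$. We consider $\Gamma$-trees in which leaves, but not the root, may be labelled by finitely
many variables, each any number of times. Such a tree is a factor and thus has a profile.

Let $K$~and~$L$ be sets of such trees, where $x$~does not occur in~$L$. We denote by $K[x := L]$ the
set of trees obtained from a tree in~$K$ by replacing the occurrences of~$x$, independently of each
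other, by trees from~$L$. The set $K^{\infty x}L$ consists of all trees without~$x$ that have a cut
whose pieces, formed with the variable~$x$, belong to $K \cup L$. If we only allow well-founded
cuts, we obtain the set $K^{*x}L$.

\begin{Def}
\emph{Ramseyan expressions} and their \emph{values} are defined as follows.
\begin{itemize}
\item A letter applied to variables is an expression. Its value is its profile.
\item A finite, possibly empty, union of expressions of value~$p$ is an expression of value~$p$.
\item If $R$~and~$R'$ have the values $p$~and~$b$, and $x$~does not occur in~$b$, then $R[x := R']$
  is an expression of value $p[x := b]$.
\item If $R$~and~$R'$ have the values $e$~and~$b$, $x$~does not occur in~$b$, $e[x := e] = e$, and
  $e[x := b] = b$, then $R^{*x}R'$ is an expression of value~$b$. If also $b = e^\omega$, then so is
  $R^{\infty x}R'$.
\end{itemize}
\end{Def}

By Lemma~\ref{Lem: soundness}, the value of an expression is the profile of every tree it denotes.

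\begin{Prop}\label{Prop: expressions}
For every profile~$p$, the set of all\/ $\Gamma$-trees with profile~$p$ is denoted by a Ramseyan
expression of value~$p$.
\end{Prop}
\begin{proof}
By induction on~$n$, we construct, for all profiles~$p$, an expression $R_{n,p}$ of value~$p$ that
denotes at least all trees of height at most~$n$ with profile~$p$. For $n = 0$, we take a union of
letters. For the inductive step, let $\xi$~be the set of variables in~$p$ and fix $x \notin \xi$. We
let $R_{n+1,p}$ be the union of $R_{n,p}$ and all expressions
\[
  R_{n,p'}[x := R_{n,b}]\,, \qquad R_{n,e}^{*x}\,R_{n,p}\,, \qquad R_{n,e}^{\infty x}\,R_{n,p}
\]
that are well-formed and have the value~$p$, where $p'$~and~$e$ range over the profiles over
$\xi + \{x\}$, and $b$~over those over~$\xi$. By Theorem~\ref{Thm: main}, the expression $R_{N,p}$
is as desired.
\end{proof}

\begin{Thm}\label{Thm: regular}
Every regular language of finite or infinite trees is the image, under a letter-to-letter map, of a
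language denoted by a Ramseyan expression.
\end{Thm}
\begin{proof}
Take a non-deterministic parity automaton for the language (see~\cite{Thomas97}) with states~$Q$,
initial state~$q_{\mathrm{in}}$, and priority function $\Omega : Q \to D$. Let $\Gamma$~be its set
of transitions $\langle q,a,q_1,\dots,q_n\rangle$, where $n$~is the arity of the letter~$a$. We set
$S := (Q \times D \times Q) + \{0\}$ and $S_\omega := Q + \{0\}$, with the products
\[
  \langle p,k,q\rangle \cdot \langle q,l,r\rangle := \langle p,\min {\{k,l\}},r\rangle\,,
  \qquad
  \langle p,k,q\rangle \cdot q := p\,,
\]
and
\[
  \langle p_0,k_0,p_1\rangle\langle p_1,k_1,p_2\rangle\cdots := p_0\,,
  \quad\text{if } \liminf\nolimits_i k_i \text{ is even.}
\]
All other products are~$0$. To the $i$-th argument of the transition
$\langle q,a,q_1,\dots,q_n\rangle$ we assign $\langle q,\Omega(q),q_i\rangle$. If $n = 0$, we
assign~$q$ to the transition. Then a $\Gamma$-tree is an accepting run if, and only if, its profile
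is $\{q_{\mathrm{in}}\}$. The claim follows from Proposition~\ref{Prop: expressions} by mapping each
transition to its letter.
\end{proof}

Every language recognised by an $\MSO$-definable tree algebra is regular
\cite[Section~2]{Blumensath26}. Hence, we obtain the following consequence.

\begin{Cor}
Let\/ $\frakA = \langle A,\pi\rangle$ be an\/ $\MSO$-definable\/ $\bbT$-algebra and
$C \subseteq A$ finite. For each $a \in A_\emptyset$, there is a Ramseyan expression~$R_a$, over an
alphabet of annotated letters from~$C$, such that a tree $t \in \bbT_\emptyset C$ satisfies
$\pi(t) = a$ if, and only if, some annotation of~$t$ is denoted by~$R_a$.
\end{Cor}

Thus every tree has a hierarchical decomposition of bounded depth that certifies its product. The
product stays the same if we exchange a piece for another one denoted by the same subexpression, or
if we change the number of iterations, as long as the iterations of the form $R^{*x}R'$ remain
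well-founded.

\section{Evaluations with merging}
\label{Sect:limits}

Our pieces may have infinitely many holes, and our idempotent cuts may be well-founded without being
finite. We show that both features are needed.

The first is where we depart from the conjecture in \cite[Section~5.2]{Blumensath26}. Let us recall
the definitions. A~$\Treg$-algebra $\frakA = \langle A,\pi\rangle$ has a product for all regular
trees, in which variables may be repeated. The sort of an element is its set of variables. For a
map~$\sigma$ between sets of variables, ${}^\sigma a$~denotes the element obtained from~$a$ by
renaming, and possibly merging, its variables according to~$\sigma$.

Let $r$~be a tree over~$A$. A~\emph{condensation} of~$r$ assigns to every vertex~$v$ a
map~$\sigma_v$ from the variables of the label $r(v)$ to a fixed finite set. A~\emph{choice function}
keeps, at every vertex~$v$, exactly one successor from each non-empty fibre of~$\sigma_v$. Deleting
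the other successors and replacing $r(v)$ by ${}^{\sigma_v}r(v)$, we obtain a new tree. The
condensation is \emph{consistent} if, for every subtree of~$r$, all choice functions produce regular
trees with the same product.

An \emph{evaluation with consistent merging} of level~$0$ is an element of~$A$, which is its own
value. An evaluation of a higher, possibly transfinite, level is a tree~$\gamma$ labelled by
evaluations of lower levels, its \emph{components,} such that the tree of their values has a
consistent condensation. The value of~$\gamma$ is the product obtained from this condensation, and
its \emph{underlying tree} is obtained by substituting the underlying trees of the components into
each other. The underlying tree of a component is required to be linear: it has finitely many
variables, each occurring once. The conjecture states that every tree over an $\MSO$-definable
$\Treg$-algebra underlies such an evaluation.

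\begin{Thm}\label{Thm: conjecture}
There exist an\/ $\MSO$-definable\/ $\Treg$-algebra\/~$\frakA$ and a tree
$t \in \bbT_\emptyset A$ that has no evaluation with consistent merging.
\end{Thm}
\begin{proof}
Let $a$~and~$b$ be binary letters with the directions $0$~and~$1$. For a tree~$f$ over $\{a,b\}$
with variables, let $\varphi(f)$ consist of the set of variables of~$f$, the letter at its root, and
two \emph{pointers.} The \emph{left pointer} is the variable at the end of the leftmost branch, or
$\bot$~if this branch is infinite. The \emph{right pointer} is defined in the same way for the
rightmost branch. If a tree is assembled from factors, its image under~$\varphi$ can be read off
from the images of the factors by following their pointers. Hence, the images of the regular trees
form a $\Treg$-algebra~$\frakA$, which we order discretely. It is finite in every sort, generated by
$a$~and~$b$, and clearly $\MSO$-definable.

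Fix a sequence $w_0w_1\cdots \in \{a,b\}^\omega$ that is not ultimately periodic. For
$v \in \{0,1\}^*$, let $n(v)$ be the number of occurrences of $01$ in~$v$. We consider the complete
binary tree~$t$ with the labels
\[
  t(v) := w_{n(v)}\,.
\]

First, note that an evaluation whose underlying tree~$f$ is a finite linear tree over $\{a,b\}$ has
the value $\varphi(f)$. We use induction on the level. By inductive hypothesis, the tree~$r$ of the
values of the components is a finite linear tree with product $\varphi(f)$, and all of its leaves
are variables. If a condensation of~$r$ merged two successors of a vertex, two choice functions would
produce trees with different sets of variables, and thus with different products. So a consistent
condensation merges nothing, and the value is $\pi(r) = \varphi(f)$.

Suppose that $t$~has an evaluation. Among this evaluation and its iterated components, choose
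one,~$\gamma$, of least level whose underlying tree is infinite. The components of~$\gamma$ evaluate
finite factors of~$t$. Therefore, $\gamma$~is infinite. Since it is finitely branching and has only
finitely many variables, it has a subtree without variables. Let $v_0$~be the root of this subtree
and $r$~the corresponding tree of values. Every vertex~$v$ of~$r$ stands for a finite factor of~$t$,
whose root we denote by~$\hat v$, and $r(v)$ is the image of this factor under~$\varphi$. In
particular, no pointer in~$r$ is~$\bot$.

Let $v_0,v_1,\dots$ be the path in~$r$ that follows the left and the right pointers alternately.
Then $\hat v_{2k+2} = \hat v_{2k}0^i1^j$, for some $i,j \geq 1$. Hence,
\[
  n(\hat v_{2k}) = n(\hat v_0) + k\,,
\]
and the letter recorded in $r(v_{2k})$ is $w_{n(\hat v_0)+k}$.

Take a consistent condensation of~$r$ and a choice function that keeps all vertices of this path. The
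resulting tree~$r'$ is regular. Merging variables does not change the recorded letter, and it renames
the pointers in the same way as the successors. So $v_0,v_1,\dots$ is also the path in~$r'$ that
follows the left and the right pointers alternately. Consequently, the subtree of~$r'$ at~$v_{2k}$
determines the subtree at~$v_{2k+2}$. As $r'$~has only finitely many subtrees, the sequence of labels
$r'(v_{2k})$ is ultimately periodic. Then so is $w_0w_1\cdots$. A~contradiction.
\end{proof}

\begin{Rem}
The value $\varphi(f)$ is determined by the profile of~$f$ for the $\omega$-semigroup that records
the first letter of a path and the set of directions it uses. So Theorem~\ref{Thm: main} applies to
this very algebra, and no annotation is needed. For the tree~$t$ above, one can first cut at all
vertices where $n$~increases. Each piece then has infinitely many holes, the same subtree hangs at
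all of them, and $t$~looks like the word $w_0w_1\cdots$.
\end{Rem}

The second feature is forced by descriptive set theory.

\begin{Prop}
Theorem~\ref{Thm: main} fails if we replace `well-founded' by `finite' in
Definition~\ref{Def: cuts}\,\textup{(d)}, even if we assign the height~$0$ to all finite factors.
\end{Prop}
\begin{proof}
Let $W$~be the set of complete binary trees over $\{a,b\}$ in which every branch contains only
finitely many letters~$a$. This set is not analytic \cite[Chapter~X]{PerrinPin04}. For the
$\omega$-semigroup that records whether a path contains~$a$, respectively infinitely many~$a$, it is
the set of trees with one particular profile~$p$.

Suppose that all trees had modified factorisation trees of height at most~$N$. A~system of $N$~nested
cuts, together with a claimed profile for every piece, can be coded by a labelling of the vertices
over a finite alphabet. We require that the claims are correct for the finite pieces of height~$0$,
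and that every cut satisfies the modified definition, and the equations of
Lemma~\ref{Lem: soundness}, with respect to the claimed profiles. These are Borel conditions on the
tree and the code. By Lemma~\ref{Lem: soundness}, they imply that all claims are correct. Hence,
$t \in W$ if, and only if, there exists such a code that claims the profile~$p$ for~$t$. This makes
$W$~analytic. A~contradiction.
\end{proof}

\section{Conclusion}

We have shown that Simon's theorem extends to infinite trees, with the same two kinds of steps as
for words and without any condition on the $\omega$-semigroup or on the number of infinite branches.
The price is that a variable has to stand for infinitely many holes. By
Theorem~\ref{Thm: conjecture}, this cannot be avoided by allowing a transfinite depth.

Two questions suggest themselves. The first concerns the bound. Each level of the split increases
the number of variables at least exponentially, so our proof yields a tower of exponentials where
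Simon's bound is linear. We do not know whether this is necessary. The second is the limitation
mentioned in the introduction.

\begin{Open}
Let $\frakA$~be an $\MSO$-definable $\bbT^\times$-algebra. Does Theorem~\ref{Thm: main} remain true
if, in Definition~\ref{Def: cuts}, we replace the profile of a piece by its product in~$\frakA$?
\end{Open}

Our argument does not settle this question. It uses the fact that the value of a path does not depend
on how the holes beside that path are labelled. This allows a single split to serve all rounds. In a
general algebra, each new variable can change the values of the contexts along a path, and with them
the split.

{\small
\begin{thebibliography}{Blu26}

\bibitem[ACS26]{AlmagorCaSh26}
S.~Almagor, M.~Cadilhac, and A.~Shoham.
A factorization theorem for forest algebras.
arXiv:2605.10368, 2026.

\bibitem[BD20]{BojanczykDo20}
M.~Boja\'nczyk and A.~Doumane.
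First-order tree-to-tree functions.
In \emph{Proc.\ LICS}, 2020. Full version: arXiv:2002.09307, Appendix~G.2.

\bibitem[Bek84]{Bekic84}
H.~Beki\'c.
Definable operations in general algebras, and the theory of automata and flowcharts.
In \emph{Programming Languages and Their Definition}, LNCS~177. Springer, 1984.

\bibitem[Blu13]{Blumensath13}
A.~Blumensath.
An algebraic proof of Rabin's Tree Theorem.
\emph{Theoretical Computer Science}, 478:1--21, 2013.

\bibitem[Blu20]{Blumensath20}
A.~Blumensath.
Regular tree algebras.
\emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem[Blu23]{Blumensath23}
A.~Blumensath.
The power-set construction for tree algebras.
\emph{Logical Methods in Computer Science}, 19(4), 2023. arXiv:2207.00563.

\bibitem[Blu26]{Blumensath26}
A.~Blumensath.
The expansion problem for infinite trees.
\emph{Logical Methods in Computer Science}, 22(1):20:1--20:60, 2026. arXiv:2308.01174.

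\bibitem[Col07]{Colcombet07}
T.~Colcombet.
A combinatorial theorem for trees.
In \emph{Proc.\ ICALP}, LNCS~4596, pages 901--912. Springer, 2007.

\bibitem[Col21]{Colcombet21}
T.~Colcombet.
The factorisation forest theorem.
In J.-\'E.~Pin, editor, \emph{Handbook of Automata Theory}. EMS Press, 2021.

\bibitem[Kuf07]{Kufleitner07}
M.~Kufleitner.
A proof of the factorization forest theorem.
arXiv:0710.5130, 2007.

\bibitem[PP04]{PerrinPin04}
D.~Perrin and J.-\'E.~Pin.
\emph{Infinite Words: Automata, Semigroups, Logic and Games}.
Elsevier, 2004.

\bibitem[Pup10]{Puppis10}
G.~Puppis.
\emph{Automata for Branching and Layered Temporal Structures}.
LNCS~5955. Springer, 2010.

\bibitem[Sim90]{Simon90}
I.~Simon.
Factorization forests of finite height.
\emph{Theoretical Computer Science}, 72(1):65--94, 1990.

\bibitem[Tho97]{Thomas97}
W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

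\end{thebibliography}}

\end{document}
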